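# Automatic Words, Orders and Trees Are in the Pushdown Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every automatic forest, presented with its ancestor order and with regular labels, belongs to the pushdown hierarchy of Caucal. This covers all automatic linear orders. In particular, every automatic ω-word is generated by a safe recursion scheme, which was previously known for Bárány's $k$-lexicographic words. Similarly, every expregular function is a composition of deterministic tree-walking tree transducers. The central step replaces a Turing tape with boundedly many visits per cell by finitely many layers of invisible pebbles. No fixed number of layers suffices for all automatic ω-words.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Transducers and Pebbles · 4 Decomposition · 5 Clusters, Pieces and Search Trees · 6 Searching on a Tape · 7 Words, Forests and Functions · 8 Conclusion

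## 1 Introduction

Automatic structures [17] and the pushdown hierarchy [4, 5] are two standard ways of describing an infinite structure by finite means. In an automatic structure the elements are words and the relations are recognized by finite automata. Its first-order theory is decidable, but its monadic second-order (MSO) theory need not be, as the grid shows. The pushdown hierarchy is built from higher-order pushdown automata, and all its members have a decidable MSO theory. We investigate which automatic structures lie in the hierarchy.

The basic case is that of an automatic ω-word: an automatic linear order of type ω whose elements carry letters. If the order is length-lexicographic, the word is morphic [22], and Caucal [5] placed the morphic words in the hierarchy. Bárány [1] extended this to $k$-lexicographic words, whose positions are compared on $k$ interleaved tracks, one track after another. Arbitrary automatic ω-words were left open, and he conjectured that their MSO theories are decidable [1, 2].

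That conjecture was recently proved by Colcombet, Lhote and Ohlmann [6]. They study the *expregular functions*, i.e., the string-to-string MSO set interpretations of [7], which include the lexicographic transductions of [15]. They translate these functions into branching Turing machines that visit each cell a bounded number of times, called Hennie machines. Dartois, Nguyễn and Peyrat [9] translate such machines into higher-order transducers. For membership in the pushdown hierarchy, however, one needs higher-order computation that is *safe*, and safety is a real restriction by a theorem of Parys [21]. To our knowledge it has remained open whether all automatic ω-words are in the hierarchy.

We prove that they are (Corollary 12). More generally, the hierarchy contains every automatic forest, by which we mean a labelled partial order in which the elements below any given element form a chain (Theorem 11). This includes all automatic linear orders and all automatic trees in the sense of [18]. The same proof decomposes every expregular function, and every set interpretation from strings to trees that defines the ancestor order, into deterministic tree-walking tree transducers (Theorem 13). The level in the hierarchy cannot be bounded (Proposition 14).

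Our tool is the iterated pushdown store, whose entries we name after the similar *invisible pebbles* of Engelfriet, Hoogeboom and Samwel [11]. Their transducer may drop any number of coloured pebbles, but observes only the latest one. It can therefore record a string on its pebbles, as in [11, Example 2], and still be decomposed into transducers without pebbles, because its stack amounts to a position in a "tree of trees" [11, Lemma 4]. String transducers with invisible pebbles are known to be expregular [6, 16]. Theorem 13 is a converse up to composition.

A Turing tape appears to violate the pebble discipline: all its marks remain visible, and their lifetimes are not nested. We show that a bounded number of visits makes up for this (Theorem 6). Two layers of invisible pebbles provide a string register, but strings can be copied only from lower to higher registers. The problem is to distribute the tape over finitely many registers in such a way that nothing is copied too often.

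It then remains to generate an automatic forest by a Hennie machine (Theorem 10). The idea of doing so is due to [6], where it is carried out for finite linear orders. We need infinite orders and trees, and give a direct proof by a search with memoization. No result of [6] or [9] is assumed.

Several smaller ingredients are borrowed. The treatment of storage types follows Engelfriet and Vogler [14]. The promotion of blocks in Lemma 4 is reminiscent of the dynamization method of Bentley and Saxe [3]. Lemma 2 is a folklore construction, and Lemma 9 is the usual argument for decompositions of bounded clique-width, cf. [8].

## 2 Preliminaries

**Words and regular relations.** For an alphabet $A$ containing the blank $\square$, let $A^\infty=A^*\square^\omega$. A string $w$ is identified with $w\square^\omega$ when convenient. A relation on such words is *regular* if a finite automaton, reading the words in parallel, decides membership from any prefix that contains all their nonblank letters.

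By the theorem of Büchi, Elgot and Trakhtenbrot, these are the relations definable in weak MSO logic over $(\mathbb N,<)$. Thus, whatever is defined from regular relations by Boolean connectives and quantification over words and positions is effectively regular.

We order $A^\infty$ by the position of the last nonblank letter, and then lexicographically. This is a regular well-order. Disjoint nonempty sets of words are put in *standard order* by comparing their least elements.

**Forests.** A *forest* is a nonempty partial order $(U,\preceq)$ with finitely many unary predicates, such that ${\downarrow}x=\{u\mid u\preceq x\}$ is a chain for every $x$. The chain may be infinite, and roots and meets need not exist.

An ω-word is a forest that is a chain of type ω, with a predicate for each letter. A ranked tree is a forest under its ancestor order, with predicates for labels and child numbers. A string is a monadic tree with an end marker.

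**Automatic families.** Let $\Sigma$ be an input alphabet. A family $(F_w)_{w\in\Sigma^*}$ of forests with universes $U_w\subseteq A^\infty$ is *automatic* if the conditions $x\in U_w$, $x\preceq_w y$, and "$x$ satisfies a given predicate of $F_w$" are regular relations of $w,x,y$. For $\Sigma=\varnothing$ this defines a single *automatic forest*.

A function $f$ from strings to finite ranked trees is a *set interpretation* if the trees $f(w)$ form an automatic family, up to isomorphism. Every expregular function is of this kind: by definition its output positions are colourings of the input positions, and their domain, order and labels are MSO definable [6].

## 3 Transducers and Pebbles

This section introduces the machine models and recalls the results that we use about them.

**Storage types.** A *storage type* $S$ consists of a set of configurations, an *observation* map from configurations to a finite set, finitely many *instructions*, and an initial configuration for each input string. Instructions are partial functions on configurations, and include the identity. The storage type $I$ is a one-way input. Its configuration is the unread part of the input, its observation is the next letter or $\square$, and it has an instruction that removes that letter.

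An *$S$-transducer* has finitely many states, one of them initial, and at most one rule for each state and observation. A rule either executes an instruction and changes the state, or has the form $\delta(q_1,\dots,q_m)$. In the second case the transducer outputs a node labelled $\delta$ and computes its $i$-th subtree in state $q_i$, with a private copy of the configuration. We consider transducers that produce a complete tree, finite or infinite, for every input. Two of them are *equivalent* if they always produce the same tree.

We write $S\le S'$ if configurations of $S$ can be represented by configurations of $S'$ in such a way that:

- initial configurations represent the corresponding initial configurations;
- the observation in $S'$ determines the observation in $S$;
- each instruction of $S$ is implemented by a finite-state subroutine over $S'$ without output.

This relation is transitive. It implies that every $S$-transducer has an equivalent $S'$-transducer.

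**Invisible pebbles.** Fix a finite set of colours. A configuration of $P(S)$ consists of a current configuration $c$ of $S$ and an initially empty stack of *pebbles*, each a pair of a colour and a configuration of $S$. The observation consists of that of $c$ and the colour of the top pebble, if there is one. Instructions of $S$ act on $c$. The instruction $\mathrm{drop}_\gamma$ pushes $(\gamma,c)$. The instruction $\mathrm{lift}$ removes the top pebble $(\gamma,c')$ and makes $c'$ current.

This is the pushdown operator of [14]. It is also the pebble mechanism of [11], with the configuration space of $S$ in the role of the input tree. (Reading the top colour and returning to the top pebble are derived operations there; see [11, Lemma 1 and the proof of Theorem 17].) Thus $P^n(S)$ has $n$ *layers* of invisible pebbles, each dropped on the configurations of the layers below.

We need the following known facts. The variants of $P$ in the literature differ at most by a shift of $n$, which does not matter here.

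**Proposition 1.**

1. *The trees produced by $P^n(I)$-transducers without input, for $n\ge0$, are those generated by deterministic higher-order pushdown automata, or equivalently by safe recursion schemes* [20]. *The structures MSO interpretable in these trees form the pushdown hierarchy. Their MSO theories are decidable, and every ω-word in the hierarchy is itself generated by a safe scheme* [4, 5].
2. *If a $P^n(I)$-transducer produces a finite tree for every input, then its function is a composition of deterministic macro tree transductions* [14].
3. *Every deterministic MSO definable tree transduction is a deterministic macro tree transduction* [13]. *Every deterministic macro tree transduction is computed by a deterministic tree-walking tree transducer with invisible pebbles, and hence by a composition of three deterministic tree-walking tree transducers without pebbles* [11, Corollaries 42 and 54].

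**Hennie machines.** Consider the storage type of a Turing tape with cells $0,1,2,\dots$, initially containing $w\square^\omega$, with the head on cell $0$. The observation is the symbol under the head. The instructions write a symbol, move left, or move right. A transducer over this storage type is a *Hennie machine* if there is a number $k$ such that, on every branch of every computation, at most $k$ moves start from any one cell.

A *regular test* asks whether the tape contents and the head position belong to a fixed regular relation.

**Lemma 2.** *Every Hennie machine with finitely many regular tests is equivalent to one without them.*

**Proof.** Take a morphism $\eta$ into a finite monoid that recognizes all the tests, on strings with a marked head position. The new machine keeps in its state the images $\lambda$ and $\rho$ of the visited parts of the tape strictly to the left and to the right of the head.

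When it moves right from a cell containing $\theta$, it stores $\lambda$ in that cell and replaces $\lambda$ by $\lambda\eta(\theta)$. It takes the new $\rho$ from the cell that it enters, using the identity if that cell is visited for the first time. Left moves are symmetric. A stored value is still correct when it is retrieved, because the head has meanwhile stayed on the other side of its cell.

The machine starts with a sweep to the end of the input and back. From then on every nonblank cell has been visited, so $\lambda$, the current symbol and $\rho$ determine all tests. The bound $k$ increases by at most two. ∎

## 4 Decomposition

In this section the tape of a Hennie machine is decomposed into layers of invisible pebbles. We pass through an intermediate storage type of string registers.

**Registers.** Fix an alphabet $\Theta$. The storage type $R(S)$ adds to $S$ a register holding a string $u\in\Theta^*$, initially empty and *closed*. While the register is closed, one may observe and operate $S$, append a symbol to $u$, clear $u$, or open the register. Opening places a two-way reading head on the right end marker of ${\vdash}u{\dashv}$. While the register is *open*, one may only observe and move this head, or close the register. During that time $S$ is frozen and cannot be observed.

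**Lemma 3.** *$R^m(S)\le P^{2m}(S)$ for every $S$ and $m$.*

**Proof.** First let $m=1$. The inner layer holds the string, one symbol per pebble. The outer layer allows us to read it by lifting those pebbles and to undo the lifting afterwards.

Formally, the inner colours are $\Theta\cup\{\vdash\}$. The register contains the sequence of inner colours above the last $\vdash$, or all of them if there is no $\vdash$. It is closed when the outer stack is empty. Instructions of $S$ are executed directly, appending $\theta$ drops an inner pebble $\theta$, and clearing drops an inner pebble $\vdash$.

Let $s_t$ be a configuration of $P(S)$ whose register contains a string of length $t$. Put $s_{t+1}=s_t$ and $s_{i-1}=\mathrm{lift}(s_i)$ for $1\le i\le t$. The open register with its head at position $i$, where $0\le i\le t+1$, is represented by the current configuration $s_i$ and the outer stack
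$$(\mathrm{end},s_t)\,(\mathrm{in},s_{t+1})\,(\mathrm{in},s_t)\cdots(\mathrm{in},s_{i+1}),$$
which has $t+1-i$ pebbles of colour "in". If the top outer colour is "end", the head reads $\dashv$. Otherwise it reads the top inner colour, or $\vdash$ if the inner stack is empty.

Opening drops the pebble "end". A left move drops an outer pebble "in" and then, unless the head was on $\dashv$, lifts an inner pebble. A right move lifts an outer pebble. Closing lifts all outer pebbles, which restores $s_t$. Hence $R(S)\le P^2(S)$.

Moreover, $S\le S'$ implies $R(S)\le R(S')$, since the subroutines can be run while the register is closed. By induction, $R^m(S)\le R(P^{2m-2}(S))\le P^{2m}(S)$. ∎

Number the registers of $R^m(S)$ from $1$ (innermost) to $m$. A register can be used exactly when all higher registers are closed, and $S$ can be used when all registers are closed. In particular, for $i<j$, we can read register $i$ while appending to register $j$. So strings can be copied upwards, with or without reversal.

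**Sessions.** A *session* on a nonempty string $x$ is a dialogue between a server and a client. The head starts on the first or the last cell of $x$. The server announces the symbol under the head. The client then gives a *command*, consisting of a symbol to be written and a direction in which to move. This is repeated, and the session *ends* if the head leaves $x$ on either side. The client may also stop giving commands. A session is *$k$-bounded* if at most $k$ commands are given at each cell.

**Lemma 4.** *For every $k\ge0$ there is a number $d_k\ge1$ such that, for every $r\ge1$, there is a finite-state server that uses only the registers $r,\dots,r+d_k$ and behaves as follows. Suppose it is started with $x$ in register $r$, with all registers from $r$ upwards closed, and is told the starting side. Then it makes the correct announcements in every $k$-bounded session on $x$. If the session ends, it reports the exit side, closes the registers that it opened, and leaves the rewritten string in register $r+d_k$.*

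**Proof.** We use induction on $k$. For $k=0$ the server only has to announce one symbol, and we take $d_0=1$.

Let $k\ge1$ and $d=d_{k-1}$. We may assume that the head starts on the left. The other case reduces to this one by reversing the string before and after the session, at the cost of two registers.

Call the rightmost cell visited so far the *frontier*, and the cells to its left *old*. At least one command has been given at each old cell, so a later session on old cells is $(k-1)$-bounded. We divide the old cells into blocks and serve each block by induction. This moves the block to a higher register. The move is paid for by a crossing of the right boundary of the block.

*Representation.* Register $r$ stays open, with its head at the frontier, and supplies the unvisited cells. The current symbol of the frontier is kept in the state. The contents of the old cells are a concatenation
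$$B_{k+1}B_k\cdots B_1$$
of blocks, all initially empty. Block $j$ owns the registers $r_j,\dots,r_j+2kd$. These intervals are disjoint, lie above $r$, and increase with $j$. We call $r_j$ the *home* of block $j$; the homes are cleared at the start. The state records which blocks are empty and which register holds each block. Whenever a command is awaited at the frontier, every block is at home and all registers above $r$ are closed.

*Moving right from the frontier.* The server appends the written symbol to $B_1$ and fetches the next symbol from register $r$.

*Moving left from the frontier.* The written symbol is kept in the state, and an *excursion* begins. It lasts until the head returns to the frontier or leaves $x$. During the excursion the block boundaries are fixed.

Each maximal stay of the head in one block is a $(k-1)$-bounded session on that block. The server runs the inductively given server on the register that holds the block. This is allowed because that register and all higher ones are closed. When the subsession ends, the block has moved up by $d$ registers, and the exit side tells which nonempty block, if any, is entered next. Every entry into a block is caused by a command at one of its two neighbouring cells. So there are at most $2k$ entries, and the block stays within its own registers.

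*Returning to the frontier.* Let $J$ be the largest index of a block entered during the excursion. For $j=J,J-1,\dots,1$, in that order, the server appends $B_j$ to the home of block $j+1$ and then makes block $j$ empty, clearing its home. The effect is
$$B_{J+1}:=B_{J+1}B_J,\quad B_J:=B_{J-1},\quad\dots,\quad B_2:=B_1,\quad B_1:=\varepsilon .$$
All copying goes upwards, the concatenation of the blocks is unchanged, and all blocks are at home again.

*There are enough blocks.* We must show that block $k+1$ is never entered. We maintain the following invariant between excursions.

> If $B_j$ is nonempty, then the head has entered its last cell from the right at least $j-1$ times.

For $j=1$ there is nothing to prove. An excursion that reaches block $J$ enters from the right the last cell of every nonempty block $j\le J$. After the promotion this cell is the last cell of block $j+1$. The blocks above $J+1$ do not change, so the invariant is preserved. Now, to enter a nonempty block $k+1$, the client would have to give a $(k+1)$-th command at the right neighbour of its last cell. This is excluded.

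*Ending the session.* When the head leaves $x$, all registers above $r$ are closed. The server clears a result register above all the blocks. It appends to this register the blocks $B_{k+1},\dots,B_1$, then the frontier symbol unless it has already been appended to $B_1$, and finally the unread part of register $r$. Then it closes register $r$.

The state consists of the bounded information described above and the state of one subserver. Allowing for the two reversals and a final upward copy, we can take $d_k=(k+1)(2kd+1)+3$. ∎

**Example 5.** Suppose that in round $i$ the head advances over a new stretch $x_i$, walks back into $x_{i-1}$ but no further, and returns. In the first round it only walks back into $x_1$. After round $i\ge2$ we have $B_3=x_1\cdots x_{i-1}$, $B_2=x_i$ and $B_1=\varepsilon$. Had we merged all the blocks entered by an excursion, every round would have required a higher register. ∎

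**Theorem 6.** *For every Hennie machine one can construct an equivalent $P^n(I)$-transducer. The number $n$ depends only on the bound $k$.*

**Proof.** The finite control of the machine acts as a client. It holds the current symbol in its state and gives a command whenever it moves. Each branch of its computation is thus a $k$-bounded session on $w\square^\omega$ that starts on the left and never ends.

We use the server of Lemma 4, with the input storage $I$ in the place of register $r$. This is possible because the server consults register $r$ only to fetch the next symbol, at moments when all higher registers are closed. An output rule copies the state of the server along with the storage. We obtain an equivalent $R^m(I)$-transducer, with $m$ depending only on $k$, and Lemma 3 applies. ∎

## 5 Clusters, Pieces and Search Trees

In this section we arrange the elements of a forest $(U,\preceq)$ in a tree of bounded degree from which $\preceq$ can be recovered in MSO logic. For a linear order one can think of a binary search tree, whose subtrees are intervals. For a forest, the role of an interval is played by a subforest with at most one hole.

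**Clusters.** For $x,y\in U$ let $M(x,y)={\downarrow}x\cap{\downarrow}y$. Fix $M=M(x,y)$ with $x\ne y$, and let $U_M=\{u\mid M\subseteq{\downarrow}u\}$. Call $u,v\in U_M$ equivalent if $u=v$ or $M(u,v)\supsetneq M$. This relation is transitive, because $M(u,v)$ and $M(v,v')$ are initial segments of the chain ${\downarrow}v$, and the smaller one is contained in $M(u,v')$.

The equivalence classes are the *branches at $M$*. If $M$ has a greatest element, that element forms a branch by itself, which we put first. The other branches are put in standard order.

A *cluster* is $U$, a singleton, a branch at some such $M$, or the union of a nonempty final segment of the branches at some such $M$.

Distinct elements $x,y$ lie in different branches at $M(x,y)$. Suppose the branch of $x$ comes earlier. Let $H(x,y)$ be that branch, let $H(y,x)$ be the union of all later branches, and put
$$K(x,y)=K(y,x)=H(x,y)\cup H(y,x).$$
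Thus the cluster $K(x,y)$ is the disjoint union of two clusters, its *halves*, with $x\in H(x,y)$ and $y\in H(y,x)$. We also put $K(x,x)=\{x\}$. In an automatic family, $u\in H(x,y)$ and $u\in K(x,y)$ are regular relations.

**Lemma 7.**

1. *Any two clusters are nested or disjoint.*
2. *$K(x,y)$ is the least cluster containing $x$ and $y$. For $x\ne y$, $H(x,y)$ is the greatest cluster containing $x$ but not $y$.*
3. *If $X$ is a cluster and $u\notin X$, then all elements of $X$ stand in the same order relation to $u$.*

**Proof.** (1) This is clear for $U$ and for singletons. Let $X$ and $X'$ be clusters formed at $M$ and $M'$, with a common element $u$. Both $M$ and $M'$ are initial segments of ${\downarrow}u$, say $M\subseteq M'$. If they are equal, then $X$ and $X'$ are nested by their form. Otherwise $U_{M'}$ lies in a single branch at $M$, namely that of $u$, and so $X'\subseteq X$.

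(2) Let $x\ne y$. A cluster containing $x$ and $y$ meets both halves and lies in neither, so it contains both. A cluster containing $x$ but not $y$ lies in $K(x,y)$ and is disjoint from $H(y,x)$, again by (1).

(3) We may assume that $X$ is formed at $M$ and is not a singleton. Let $x\in X$. We claim that $u\preceq x$ if and only if $u\in M$, and that $x\preceq u$ never holds.

If $u\notin U_M$, this follows because $M$ is an initial segment of ${\downarrow}x$. If $u\in U_M$, then $M(u,x)=M$, which gives the first assertion. Moreover, $x\preceq u$ would make $x$ the greatest element of $M$. Its branch comes first, so $X$ would be $\{x\}$ or $U_M$, and both are excluded. ∎

**Pieces and regions.** A *piece* is $U$ or a nonempty set $H\setminus K$, where $K\subseteq H$ are clusters. For finite $Y\subseteq U$, let $\mathcal L(Y)$ consist of $U$ and all clusters $K(y,y')$ and $H(y,y')$ with $y,y'\in Y$.

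The *region* $\mathrm{reg}(z,Y)$ is the set of elements that belong to exactly the same members of $\mathcal L(Y)$ as $z$. The regions of $Y$ partition $U$, and the partition is refined when $Y$ grows. Each $y\in Y$ is a region by itself.

**Lemma 8.** *Let $Y\subseteq U$ be finite.*

1. *If $z\in U\setminus Y$, then $\mathrm{reg}(z,Y)$ is a piece, and it equals $\mathrm{reg}(z,D)$ for some $D\subseteq Y$ with at most four elements.*
2. *A piece that is disjoint from $Y$ lies in a single region of $Y$.*

**Proof.** Both statements are trivial for $Y=\varnothing$, so let $Y$ be nonempty.

(1) Let $H$ be the least member of $\mathcal L(Y)$ that contains $z$. It is not of the form $K(y,y')$ with $y,y'\in Y$. Indeed, for $y=y'$ this would give $z\in Y$, and for $y\ne y'$ one of the halves would be a smaller member containing $z$.

Fix $y\in H\cap Y$, and let $K$ be the largest of the clusters $K(y,y')$ with $y'\in H\cap Y$. Then $H\cap Y\subseteq K\subsetneq H$, and so $z\notin K$.

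Every member $X\subsetneq H$ of $\mathcal L(Y)$ lies in $K$. If $X=K(u,u')$, this holds because $u,u'\in K$. If $X=H(u,u')$, then $u'\in H$ by Lemma 7(2), and hence $X\subseteq K(u,u')\subseteq K$. Every other member contains $H$ or is disjoint from it. Consequently $\mathrm{reg}(z,Y)=H\setminus K$.

Let $D$ consist of the at most four elements of $Y$ that name $H$ and $K$. Then $\mathrm{reg}(z,Y)\subseteq\mathrm{reg}(z,D)\subseteq H\setminus K$, so equality holds.

(2) The piece has the form $H\setminus K$. Let $y,y'\in Y$. If both belong to $K$, then $K(y,y')$ and its halves lie in $K$ and miss the piece. Otherwise one of them, say $y$, is outside $H$. The clusters $K(y,y')$ and, for $y\ne y'$, $H(y,y')$ contain $y$. So each contains $H$ or is disjoint from it, and the same holds for their difference $H(y',y)$. Thus no member of $\mathcal L(Y)$ splits the piece. ∎

**Search trees.** Let $b$ be an absolute bound on the number of regions of a set with at most five elements. A *search tree* for the forest is a rooted ordered tree with node set $U$ such that every node $y$ has at most $b$ children and the set $Z_y$ of its descendants, including $y$, is a piece.

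Two elements of a piece $Z$ are of the same *kind* if they stand in the same order relation to every element outside $Z$. There are at most three kinds. Indeed, by Lemma 7(3), elements outside $H$ do not distinguish between elements of $H\setminus K$, and each element of $H\setminus K$ is below all of $K$, above all of $K$, or incomparable with all of $K$. We number the kinds in standard order.

The *label* of a node $y$ records:

- the number of its children, its unary predicates, and its kind in $Z_y$;
- for each child $y'$ and each kind of $Z_{y'}$, the kind of $Z_y$ that contains it, and its order relation to $y$;
- for distinct children $y',y''$, the order relation between each kind of $Z_{y'}$ and each kind of $Z_{y''}$.

These data are well defined by the definition of kinds, and they range over a finite set.

**Lemma 9.** *There are fixed MSO formulas that define the order and the predicates of a forest in each of its labelled search trees.*

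**Proof.** The predicates are part of the labels. If $u$ is a descendant of $y$, its kind in $Z_y$ is obtained from its kind in $Z_u$ by applying the recorded maps along the path up to $y$. This is a finite-state computation on a path, so it is MSO definable.

Let $y$ be the nearest common ancestor of distinct nodes $u$ and $v$ in the search tree. Either one of them equals $y$, or they descend from different children of $y$. In both cases the label of $y$, together with their kinds in the pieces of the children concerned, gives their order relation. ∎

## 6 Searching on a Tape

We now show that search trees can be produced with a bounded number of visits per cell.

**Theorem 10.** *For every automatic family $(F_w)$ one can construct a Hennie machine that, on input $w$, produces a labelled search tree for $F_w$.*

**Proof.** Each branch of the computation may be thought of as looking for an unknown element $z$. To locate $z$ among the words with a given tail $r$, it tries each letter $a$ and recursively locates $z$ among the words with tail $ar$. Done naively, this takes exponentially many calls. But the outcome of a call is described by four prefixes, and prefixes that work for one tail also work for every tail on which certain finite automata behave in the same way. If successful prefixes are remembered, only boundedly many calls at each position need to recurse.

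Formally, write $U=U_w\subseteq A^\infty$. We first describe an algorithm, then bound its number of calls, and finally implement it on a tape.

*Probing.* The algorithm has a current piece $Z$, initially $U$. It is represented by a *support* $D_0\subseteq U$ of at most four words, disjoint from $Z$, such that $Z$ is a region of $D_0$, together with the number of that region in standard order.

To *probe* a word $y$, the algorithm does nothing if $y\notin Z$. Otherwise, let $Z_1,\dots,Z_m$ be the regions of $D_0\cup\{y\}$ that make up $Z\setminus\{y\}$, in standard order. By Lemma 8(1) these are pieces, and $m\le b$. The algorithm outputs a node for $y$, with the label determined by $y,Z,Z_1,\dots,Z_m$. In the $i$-th branch it continues with current piece $Z_i$ and with a support for it chosen within $D_0\cup\{y\}$. If $m=0$, the branch ends.

*Certificates.* Let $p\ge0$, $r\in A^\infty$ and $z\in U$. A set $D\subseteq A^p$ *certifies* $(p,r,z)$ if
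$$|D|\le4,\qquad Dr\subseteq U,\qquad \mathrm{reg}(z,Dr)\cap A^pr=\varnothing .$$
This implies $z\notin A^pr$. For each $p$ the algorithm keeps a *cache* $C_p\subseteq A^p$. Initially $C_0=\{\varepsilon\}$ and the other caches are empty.

*The algorithm.* The procedure $\mathrm{Locate}(p,r)$ has four steps.

1. Probe $\ell r$ for every $\ell\in C_p$.
2. If some $D\subseteq C_p$ certifies $(p,r,z)$ for all $z\in Z$, return. Otherwise the call is a *miss*.
3. Call $\mathrm{Locate}(p-1,ar)$ for every $a\in A$.
4. Choose $D\subseteq C_{p-1}A$ that certifies $(p,r,z)$ for all $z\in Z$, add it to $C_p$, and return.

The main program calls $\mathrm{Locate}(p,\square^\omega)$ for $p=0,1,2,\dots$.

After step 1, the piece $Z$ is disjoint from $C_pr$. Lemma 8(2) therefore gives the following.

> $(*)$ In step 2, if $D\subseteq C_p$ certifies $(p,r,z)$ for one $z\in Z$, then it does so for all $z\in Z$.

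*Correctness.* We show by induction on $p$ that, on every branch that does not end during the call, the call returns, and some subset of $C_p$ then certifies $(p,r,z)$ for all $z\in Z$. A call with $p=0$ is never a miss: take $D=\{\varepsilon\}$ if $r\in U$, and $D=\varnothing$ otherwise.

For $p>0$ we have to show that step 4 is possible. Pieces only shrink and caches only grow. So after step 3 there is, for each $a\in A$, a set $D_a\subseteq C_{p-1}$ that certifies $(p-1,ar,z)$ for all $z\in Z$. In particular, $Z$ is disjoint from $A^pr$. Put $E=\bigcup_aD_aa$. By Lemma 8(2), $Z$ lies in one region of $Er$. For each $a$, that region lies in the corresponding region of $D_aar$ and hence misses $A^{p-1}ar$. So it misses $A^pr$. Lemma 8(1) supplies a set $D\subseteq E$ of at most four prefixes that gives the same region, as required.

Now let $z$ belong to the current piece at some moment. At each output node, either $z$ is the probed word, or it passes into exactly one branch. For all large $p$ we have $z\in A^p\square^\omega$, and on return from $\mathrm{Locate}(p,\square^\omega)$ the current piece misses that set. So $z$ is output after finitely many steps, exactly once. It follows that every branch keeps producing nodes until it ends. It also follows that the descendants of a node form the piece that was current when the node was output. Hence the output is a labelled search tree.

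*The number of misses.* For each $j\le4$, the statement that $\{\ell_1,\dots,\ell_j\}$ certifies $(p,r,z)$ is a regular relation of the words
$$\ell_1r,\ \dots,\ \ell_jr,\ \#^pr,\ z,\ w,$$
where $\#$ is a new letter. Fix a deterministic automaton for it, with state set $Q_j$, and let $N=\prod_{j=0}^4 2^{|Q_j|}$.

Fix $w$, $z$ and $p$. The first $p$ letters read by these automata do not depend on $r$, and the remaining letters do not depend on the $\ell_i$. Define the *type* of $r$ by recording, for each $j$, the set of states from which those remaining letters are accepted. There are at most $N$ types. If $r$ and $r'$ have the same type, then the same sets $D$ certify $(p,r,z)$ and $(p,r',z)$.

Consider a finite initial part of a branch. Its current pieces form a decreasing sequence of nonempty sets, so we can choose $z$ in all of them. Calls with the same first argument are never nested. Once a call $\mathrm{Locate}(p,r)$ has returned, $C_p$ contains a certificate for $(p,r,z)$. By $(*)$, no later call $\mathrm{Locate}(p,r')$ in this part of the branch is a miss if $r'$ has the type of $r$. Thus there are at most $N$ misses for each $p$, on every branch. Consequently there are at most $|A|N+1$ calls for each $p$, and $|C_p|\le4N+1$.

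*Implementation.* The input $w$ is kept on a separate track. The call $\mathrm{Locate}(p,r)$ is executed with the head on cell $p$. That cell stores the program point of the call, its loop variable, and whether it was issued by the main program. The head moves left for a recursive call. It moves right for a return from such a call and for the next round of the main program. So at most $2|A|N+1$ moves start from any cell.

Words are stored by local pointers. Cell $p$ has a list of *prefixes*, of length $p$, and a list of *tails*. For $p>0$, a prefix is coded by its last letter and an index into the prefix list of cell $p-1$. A tail is either the constant $\square^\omega$, or is coded by its first letter and an index into the tail list of cell $p+1$. Entries are never changed or removed. The cache $C_p$ is a marked part of the prefix list, and the argument $r$ is a marked entry of the tail list.

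Each word of the support $D_0$ is held in the state as a pair of indices into the two lists of the current cell. Probed words already have this form. When the head moves, one letter of each such word passes between its prefix and its tail. This requires a bounded number of new entries in the cell that is entered. A call requires one new tail, and step 4 at most four new prefixes. By the bounds above, all lists have bounded length, so the tape alphabet and the state set are finite.

Following pointers is MSO definable. Hence the stored words, the current piece, and the relevant regions and kinds are definable from the tape, the head position and the state. Every decision of the algorithm selects one of boundedly many alternatives by such definable conditions. This includes the computation of a label and the choice of a support or certificate, where we take the first suitable alternative. We have obtained a Hennie machine with finitely many regular tests, and Lemma 2 removes the tests. ∎

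## 7 Words, Forests and Functions

The main results follow by combining the search of Section 6 with the decomposition of Section 4.

**Theorem 11.** *Every automatic forest is, effectively, in the pushdown hierarchy. In particular this holds for every labelled automatic linear order and every labelled automatic tree with its ancestor order.*

**Proof.** By Theorems 10 and 6, with $\Sigma=\varnothing$, a labelled search tree for the forest is produced by a $P^n(I)$-transducer without input. By Lemma 9 the forest is MSO interpretable in this tree. Now apply Proposition 1(1). ∎

**Corollary 12.** *Every automatic ω-word is in the pushdown hierarchy. Hence it is generated by a deterministic higher-order pushdown automaton, and by a safe recursion scheme.*

This strengthens the decidability theorem of [6], which follows from it by Proposition 1(1).

**Theorem 13.** *Every set interpretation from strings to trees, and in particular every expregular function, is a composition of deterministic macro tree transductions. Hence it is computed by a composition of deterministic tree-walking tree transducers.*

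**Proof.** Let $f$ be the function. By Theorems 10 and 6, a $P^n(I)$-transducer maps each $w$ to a labelled search tree for $f(w)$. This tree is finite, since it has the same nodes as $f(w)$, so Proposition 1(2) applies.

By Lemma 9, the ancestor order, the labels and the child numbers of $f(w)$ are MSO definable in the search tree, and therefore so are its edges. Thus $f(w)$ is obtained from the search tree by a deterministic MSO definable tree transduction. Proposition 1(3) completes the proof. ∎

Results on such compositions now apply to expregular functions. For instance, by [12], the range of an expregular function is a deterministic context-sensitive language.

The number of factors in Theorem 13 cannot be bounded, since by [19] this is already impossible for the polyregular functions, which are expregular. We show that the order in Corollary 12 cannot be bounded either, using two known facts.

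- Emptiness is decidable in $(n-1)$-fold exponential time for nondeterministic pushdown automata of order $n\ge1$ [10].
- For each $n$ there is a $k$ such that the following cannot be decided in $n$-fold exponential time: does a given prenex MSO sentence with $k$ quantifier blocks hold in some nonempty finite linear order? This is the bounded-alternation form of the nonelementary lower bound for MSO logic [23, 24].

**Proposition 14.** *For every $n\ge1$ there is an automatic ω-word that is not generated by a deterministic pushdown automaton of order $n$.*

**Proof.** Take $k$ as in the second fact. The word $W_k$ lists, for $m=1,2,\dots$, all $k$-tuples of binary strings of length $m$, in lexicographic order of the tuples. Each tuple is written as a string over $\{0,1\}^k$, followed by a separator. A position of $W_k$ can be named by such a string with one marked letter, so $W_k$ is automatic.

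Let a sentence with $k$ blocks be given. We may assume that each block has $s$ variables, and that individual variables are coded as singleton sets. A binary string of length $st$ encodes an assignment to one block over a linear order of size $t$.

A deterministic finite automaton of size exponential in the sentence can read $W_k$ and evaluate the quantifier-free part on each tuple whose length is a multiple of $s$. It can also see which final components of the tuple consist of ones only. So it knows which quantifier blocks have just run through all their assignments, and with $k$ further bits it evaluates the quantifiers. We let it accept when the sentence comes out true. It accepts some prefix of $W_k$ if and only if the sentence holds in some nonempty finite linear order.

If $W_k$ were generated by an automaton of order $n$, a product construction and the first fact would decide this in $n$-fold exponential time, contrary to the choice of $k$. ∎

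## 8 Conclusion

We have shown in Theorem 6 that a tape with $k$ moves per cell can be replaced by finitely many layers of invisible pebbles. The recurrence in Lemma 4 gives $2^{O(k\log k)}$ layers. By Proposition 14 the number must grow with $k$, but we do not know whether polynomially many suffice.

Theorem 13 places the expregular functions among the compositions of tree-walking tree transducers. We do not know whether growth characterizes them there. Is every string function that is computed by such a composition, and has output length $2^{O(|w|)}$, expregular? The analogous statement for linear growth and MSO transductions is proved in [12].

Both the promotion of blocks and the storage of prefixes use the fact that the names of the elements are words. We have not treated presentations by tree automata. Our construction also gives no method for comparing the words that it generates, so it does not answer the question whether isomorphism of automatic ω-words is decidable.
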